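\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Bol}{\mathrm{Bol}}
\newcommand{\Bruck}{\mathrm{Bruck}}
\newcommand{\setof}[2]{\{#1\mid #2\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{The number of finite Bol loops and Bruck loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic number, and the typical structure, of finite loops satisfying the right Bol identity $((zx)y)x=z((xy)x)$. Up to isomorphism, almost all right Bol loops of order at most $x$ have order $2^{\lfloor\log_2x\rfloor}$ and possess a central subloop of order $2$ with an elementary abelian factor. The number of right Bol loops of order $2^{r+1}$ is asymptotic to $2^{r(2^r-1)-r(r-1)/2}/|GL(r,2)|$, with a relative error exponentially small in the order. We obtain corresponding formulas for right Bruck loops, for right Bol loops of exponent $2$, and for isotopism classes.

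For an arbitrary order $N=2^am$ with $m$ odd, the count is governed by $2^a$. Its binary logarithm is asymptotic to $a2^{a-1}$ when $m$ is fixed, while the number of right Bol loops of odd order $N$ is at most quasipolynomial in $N$.
\end{abstract}

\keywords{Bol loop, Bruck loop, asymptotic enumeration, small Frattini loop, Bol reflection, self-invariant $1$-factorization}

\subjclass[2020]{Primary: 20N05; Secondary: 05A16, 05B15, 20D60.}

\maketitle

\section{Introduction}

All loops and groups in this paper are finite, logarithms are taken to base $2$, and $N_2$ is the largest power of $2$ dividing a positive integer $N$.

A great deal is known about the number of groups of a given order. G.~Higman \cite{Higman} and C.~Sims \cite{Sims} showed that there are $p^{(2/27+o(1))n^3}$ groups of order $p^n$, and L.~Pyber \cite{Pyber} gave a corresponding upper bound for all orders. The old conjecture that almost all groups are $2$-groups of class two was recently settled by N.~Su and B.~Xia \cite{SuXia}, and by Y.~Li and Y.~Qiao \cite{LiQiao}. The enumeration of Bol loops, on the other hand, has mostly advanced one order or one pattern of prime factors at a time.

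Here we find out how many Bol loops there are and what almost all of them look like. Let $\Bol(N)$ and $\Bruck(N)$ be the numbers of isomorphism classes of right Bol loops and of right Bruck loops of order $N$. For $V=\F_2^r$, let $\LL_r$ be the set of maps $\ell:V\times V\to\F_2$ that are linear in the first variable and satisfy $\ell(u,0)=0$ for all $u$. Every $\ell\in\LL_r$ defines a right Bol loop $Q(\ell)$ on $V\times\F_2$ by
\begin{equation}\label{Eq:Mult}
    (u,\alpha)(v,\beta)=(u+v,\ \alpha+\beta+\ell(u,v)).
\end{equation}
Our results are collected in the following theorem.

\begin{theorem}\label{Th:Main}
Let loops be counted up to isomorphism.
\begin{enumerate}
\item[(i)] Let $2^n\le x<2^{n+1}$. Among the right Bol loops of order at most $x$, all but a proportion $O(2^{-2^n/5})$ are nonassociative loops $Q(\ell)$ of order $2^n$. The same is true among the right Bruck loops of order at most $x$. In particular, almost all Bol loops and almost all Bruck loops are centrally nilpotent $2$-loops of class two.
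\item[(ii)] Let $N=2^{r+1}$ and $g_r=2^{r(r-1)/2}|GL(r,2)|$. Then
\[
    \Bol(N)=\bigl(1+O(2^{-N/5})\bigr)\frac{2^{r(2^r-1)}}{g_r},\qquad
    \Bruck(N)=\bigl(1+O(2^{-N/5})\bigr)\frac{2^{(r-1)2^r+1}}{g_r}.
\]
With the same relative error, there are $2^{-r}\Bruck(N)$ right Bol loops of order $N$ and exponent $2$, and the right Bol loops of order $N$ form $2^{-r}\Bol(N)$ isotopism classes.
\item[(iii)] For every fixed odd $m$, both $\log\Bol(2^am)$ and $\log\Bruck(2^am)$ are asymptotic to $a2^{a-1}$ as $a\to\infty$.
\item[(iv)] For every $N\ge2$, with $m=N/N_2$, we have
\[
    \log\Bol(N_2)\le\log\Bol(N)\le(\log m+4)N_2\log N+O(\log^6N).
\]
In particular, there are at most $2^{O(\log^6x)}$ right Bol loops of odd order at most $x$.
\end{enumerate}
\end{theorem}

For $N=16$ the main term in (ii) is about $1560$, whereas G.~E.~Moorhouse found that there are $2038$ nonassociative right Bol loops of this order \cite{Moorhouse}.

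\subsection{Related results}

Bol loops of orders $p$, $2p$ and $p^2$ are groups, by work of D.~Robinson \cite{Robinson} and R.~Burn \cite{Burn}. The study of order $pq$ was begun by H.~Niederreiter and K.~Robinson \cite{NR}. It was completed by M.~Kinyon, G.~Nagy and P.~Vojt\v{e}chovsk\'y, whose paper is the starting point of ours:

\begin{theorem}[\cite{KNV}]
For odd primes $p>q$, we have $\Bol(pq)=(p-q+4)/2$ if $q$ divides $p^2-1$, and $\Bol(pq)=1$ otherwise.
\end{theorem}

These loops were classified up to isotopism in \cite{Vojtechovsky}. Bol loops of order $27$ were classified in \cite{GKV}, and Bruck loops of small odd prime power orders were enumerated in \cite{SV}. For the enumeration of nilpotent loops subject to no identity, see \cite{DV,IN}.

The closest earlier work is that of G.~Nagy \cite{Nagy_SF} on the structure and number of \emph{small Frattini} Bol $2$-loops, that is, Bol loops with a central subloop of order $2$ whose factor is an elementary abelian $2$-group. The Moufang case had been treated by T.~Hsu \cite{Hsu}, and extensions of Bol loops of exponent $2$ by H.~Kiechle and G.~Nagy \cite{KN}. The loops $Q(\ell)$ are small Frattini loops, and we claim no novelty for this family or for its abundance. What is new in Theorem \ref{Th:Main} are the upper bounds, which show that \emph{all other} Bol loops together are negligible. These other loops are far from tame: Bol $2$-loops can have trivial center \cite{KN}, and there are many simple Bol loops, of both even and odd order \cite{BS,Nagy_simple,Nagy_simple2}. We are not aware of a comparable earlier upper bound for $\Bol(N)$.

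\subsection{Outline of the paper}

A Bol loop of order $N$ can be encoded by $N$ involutions of a $2N$-element set. These are the Bol reflections of M.~Funk and P.~Nagy \cite{FN}, and they form a bipartite version of the self-invariant $1$-factorizations of \cite{BS}. In Section \ref{Sc:Envelopes} we observe that there are few possibilities for the group $\Gamma$ generated by the involutions. We can therefore fix $\Gamma$ and count the ways to assemble a Bol loop from its conjugacy classes.

Section \ref{Sc:Arbitrary} bounds the number of available classes. Its key result, Lemma \ref{Lm:Small}, rests on a trade-off: a large abelian normal subgroup may allow many reflections with a given centralizer, but it reduces the number of centralizers by the same factor. This gives the upper bounds in (iii) and (iv).

The loops $Q(\ell)$ are counted in Section \ref{Sc:Frattini}. In Section \ref{Sc:Two} we prove that for $N=2^n$ every group $\Gamma$ with $|\Gamma'|\ne2$ falls short of this count by a factor $2^{N/4-o(N)}$, and we finish the proof of Theorem \ref{Th:Main}.

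The classification of finite simple groups enters only through Pyber's bound, and it is not needed for (ii).

\section{Preliminaries on Bol loops and on counting}

Maps act on the right. For a group $G$, we write $G'$ for the derived subgroup and $x^G$ for the conjugacy class of $x$.

\subsection{Bol loops}

We refer to \cite{KNV,Robinson} for the following facts. A loop is \emph{right Bol} if $((wu)v)u=w((uv)u)$ holds identically. In such a loop every element generates a cyclic group whose order divides the order of the loop, and $(vu)u^{-1}=v$. A right Bol loop is \emph{right Bruck} if $(uv)^{-1}=u^{-1}v^{-1}$ holds identically. Thus right Bol loops of exponent $2$ are right Bruck.

By \cite[Lemma 2.1]{KNV}, the loops isotopic to a right Bol loop $Q$ are, up to isomorphism, the loops $(Q,\circ_c)$, where $c\in Q$ and
\begin{equation}\label{Eq:Isotope}
    u\circ_cv=(u(vc))c^{-1}.
\end{equation}

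\subsection{Groups}

We quote two theorems. The first is the Baer--Suzuki theorem, cf.\ \cite[(39.6)]{Aschbacher}.

\begin{theorem}\label{Th:Baer}
If any two conjugates of an element $x$ of a group $G$ generate a $2$-group, then $x$ lies in a normal $2$-subgroup of $G$.
\end{theorem}

\begin{theorem}[\cite{Pyber}; for $2$-groups \cite{Higman}]\label{Th:Pyber}
There are at most $2^{O(\log^3g)}$ isomorphism classes of groups of order at most $g$.
\end{theorem}

\begin{lemma}\label{Lm:Overgroups}
Let $L$ be a subgroup of index $I$ in a group $G$. Then:
\begin{enumerate}
\item[(i)] At most $I^{\log I}$ subgroups of $G$ contain $L$.
\item[(ii)] If $G$ is a $2$-group, at most $I^j$ subgroups of index $2^j$ contain $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Every such subgroup is generated by $L$ together with $\lfloor\log I\rfloor$ right cosets of $L$.

(ii) A subgroup of index $2^j$ is reached from $G$ in $j$ steps of index $2$. For $L\le U\le G$, the subgroups of index $2$ in $U$ that contain $L$ correspond to the hyperplanes of the elementary abelian group $U/L\Phi(U)$. There are fewer than $I$ of them.
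\end{proof}

\subsection{Weighted partitions}

Let $S$ be a finite set and $\mathcal O$ a finite family. Suppose that every $O\in\mathcal O$ is assigned a nonempty \emph{support} $[O]\subseteq S$ and a \emph{weight} $w(O)>0$. The weight of a subfamily is the product of the weights of its members. The \emph{load} at $y\in S$ is the sum of the weights of all $O$ with $y\in[O]$.

\begin{lemma}\label{Lm:Weights}
Suppose that all loads are at most $t$, where $t\ge1$. Then:
\begin{enumerate}
\item[(i)] The subfamilies whose supports partition $S$ have total weight at most $t^{|S|}$.
\item[(ii)] The subfamilies with pairwise disjoint supports have total weight at most $(1+t)^{|S|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), use induction on $|S|$, the case $S=\emptyset$ being trivial. Fix $y\in S$, and sort the subfamilies by their member $O$ with $y\in[O]$. Those containing a given $O$ have total weight at most $w(O)t^{|S|-1}$. Now sum over $O$. Part (ii) follows by summing (i) over all subsets of $S$.
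\end{proof}

\section{The envelope of a Bol loop}\label{Sc:Envelopes}

\subsection{Bol factorizations}

Let $N\ge2$. Fix disjoint sets $X$, $Y$ of size $N$ and a point $\omega\in X$. A \emph{Bol factorization} is a set $D$ of involutions of $X\cup Y$, each interchanging $X$ and $Y$, such that:
\begin{enumerate}
\item[(D1)] for all $x\in X$ and $y\in Y$ there is a unique $\sigma_{x,y}\in D$ that maps $x$ to $y$;
\item[(D2)] $\sigma\sigma'\sigma\in D$ for all $\sigma$, $\sigma'\in D$.
\end{enumerate}
A permutation group $\Gamma$ generated by a Bol factorization will be called an \emph{$N$-envelope}, and $\DD(\Gamma)$ is the set of all Bol factorizations that generate $\Gamma$. The group $\Gamma$ is transitive on $X\cup Y$, so a central element that fixes a point is trivial. By (D2), every $D\in\DD(\Gamma)$ is a union of conjugacy classes of $\Gamma$. We write $\Gamma^+$ for the subgroup of index $2$ that preserves $X$, $H$ for the stabilizer of $\omega$, and $H_y$ for the stabilizer of $y\in Y$ in $H$.

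Given $D$ and $e\in Y$, put $\tau=\sigma_{\omega,e}$ and define $Q(D,e)$ on $X$ by $x\cdot u=x\sigma_{\omega,u\tau}\tau$. By (D1), this is a loop with identity $\omega$. Its right translations are the restrictions to $X$ of the elements of $D\tau$.

\begin{lemma}\label{Lm:Encoding}
Every right Bol loop $Q$ of order $N$ is isomorphic to some $Q(D,e)$. If $Q$ is right Bruck, we can arrange that $H$ fixes $e$.
\end{lemma}
\begin{proof}
Identify $X$ with $Q$ so that $\omega=1$, and write $Y=\setof{x'}{x\in Q}$. For $u\in Q$, define $\sigma_u$ by $x\sigma_u=(xu)'$ and $x'\sigma_u=xu^{-1}$. Then $D=\setof{\sigma_u}{u\in Q}$ consists of involutions and satisfies (D1). The right Bol identity gives $\sigma_u\sigma_v\sigma_u=\sigma_{(uv^{-1})u}$, which is (D2). With $e=1'$ we have $Q(D,e)=Q$.

The group $\Gamma^+$ is generated by the elements $\sigma_u\sigma_1$, which act by $x\mapsto xu$ and $x'\mapsto(xu^{-1})'$. If $Q$ is right Bruck, the bijection $X\to Y$, $x\mapsto(x^{-1})'$ therefore commutes with $\Gamma^+$. It maps $\omega$ to $e$, so $H$ fixes $e$.
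\end{proof}

A \emph{reflection} of $\Gamma$ is an element of some $D\in\DD(\Gamma)$. It is a reflection \emph{at} $y$ if it maps $\omega$ to $y$. Different reflections at $y$ necessarily come from different factorizations.

\begin{lemma}\label{Lm:Reflections}
Let $\sigma$ be a reflection at $y$, and let $O=\sigma^\Gamma$. Then:
\begin{enumerate}
\item[(i)] The set $\omega O\subseteq Y$ is $H$-invariant and has $|O|$ elements. Moreover, $C_H(\sigma)=H_y$.
\item[(ii)] If $\sigma'$ is also a reflection at $y$, then $\sigma\sigma'\in H_y$. Hence there are at most $|H_y|$ reflections at $y$, and at most one of them is central in $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma\in D\in\DD(\Gamma)$. The map $D\to Y$, $\sigma'\mapsto\omega\sigma'$ is a bijection, and $\omega(h^{-1}\sigma'h)=(\omega\sigma')h$ for $h\in H$. This proves (i). Part (ii) holds because both $\sigma$ and $\sigma'$ interchange $\omega$ and $y$.
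\end{proof}

The next observation is well known.

\begin{lemma}\label{Lm:TwoGroup}
If $N$ is a power of $2$, every $N$-envelope is a $2$-group.
\end{lemma}
\begin{proof}
Let $\sigma$, $\sigma'\in D\in\DD(\Gamma)$. Every element $(\sigma\sigma')^i\sigma$ is conjugate to $\sigma$ or to $\sigma'$, so it lies in $D$. If $(\sigma\sigma')^i$ fixes $x\in X$, then $(\sigma\sigma')^i\sigma$ and $\sigma$ agree at $x$, and $(\sigma\sigma')^i=1$ by (D1). Hence $\langle\sigma\sigma'\rangle$ is semiregular on $X$, and $\langle\sigma,\sigma'\rangle$ is a $2$-group. By Theorem \ref{Th:Baer}, $D$ is contained in the largest normal $2$-subgroup of $\Gamma$.
\end{proof}

\subsection{Fixed points and the number of envelopes}

For $A\le\Gamma$, let $\varphi(A)$ be the number of fixed points of $A$ in $Y$. The following lemma is a form of the fact that a proper subsquare of a latin square has at most half its order, used as in \cite{Miller}.

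\begin{lemma}\label{Lm:Base}
Let $A\le H_y$ for some $y\in Y$. Then:
\begin{enumerate}
\item[(i)] If $B\le A$ and $\varphi(B)>\varphi(A)$, then $\varphi(B)\ge2\varphi(A)$. If $\varphi(A)>N/2$, then $A=1$.
\item[(ii)] Suppose that all points of $S\subseteq Y$ have $A$-orbits of length at most $s$, and let $B$ be the pointwise stabilizer of $S$ in $A$. Then $|A:B|\le s^{\lfloor\log(\varphi(B)/\varphi(A))\rfloor}$. If $|S|>N/2$, then $|A|\le s^{\lfloor\log(N/\varphi(A))\rfloor}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix $D\in\DD(\Gamma)$. Since $A$ and $B$ centralize $\sigma_{\omega,y}$, each of them has as many fixed points in $X$ as in $Y$. So there is $x\in X$ fixed by $B$ but not by $A$. For each $y'\in Y$ fixed by $A$, the group $A$ centralizes $\sigma_{\omega,y'}$, and hence $x\sigma_{\omega,y'}$ is fixed by $B$ but not by $A$. These $\varphi(A)$ points of $Y$ are distinct by (D1), which proves the first claim. If $\varphi(A)>N/2$, the first claim with $B=1$ gives $\varphi(A)=N$, so $A$ fixes all points of $X$ and $Y$.

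(ii) Starting from $A$, repeatedly pass to the stabilizer of a point of $S$ that is not yet fixed. Each step has index at most $s$ and at least doubles $\varphi$, and the process ends at $B$. If $|S|>N/2$, then $B=1$ by (i).
\end{proof}

Call two $N$-envelopes \emph{equivalent} if they are conjugate by a permutation preserving $X$, $Y$ and $\omega$. Let $\EE(N)$ be a set of representatives of the equivalence classes.

\begin{proposition}\label{Pr:Envelopes}
We have $|\EE(N)|\le2^{O(\log^6N)}$.
\end{proposition}
\begin{proof}
Lemma \ref{Lm:Base}(ii) with $S=Y$ gives $|H_y|\le N^{\log N}$, so $|\Gamma|\le2N^{2+\log N}=2^{O(\log^2N)}$. An envelope is determined up to equivalence by the abstract group $\Gamma$ and its subgroups $\Gamma^+$ and $H$. Apply Theorem \ref{Th:Pyber} to count the groups, and Lemma \ref{Lm:Overgroups}(i) with $L=1$ to count the subgroups.
\end{proof}

In Lemma \ref{Lm:Encoding} we can of course assume that $\langle D\rangle\in\EE(N)$. Each $\Gamma\in\EE(N)$ accounts for at most $N|\DD(\Gamma)|$ loops, and so
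\begin{equation}\label{Eq:Reduction}
    \log\Bol(N)\le\max_{\Gamma\in\EE(N)}\log|\DD(\Gamma)|+O(\log^6N).
\end{equation}

\section{Bol loops of arbitrary order}\label{Sc:Arbitrary}

Throughout this section, $\Gamma$ is an $N$-envelope and $N=2^am$ with $m$ odd. Let $P$ be a Sylow $2$-subgroup of $\Gamma$ that contains a Sylow $2$-subgroup of $H$. Then $|\omega P|=2N_2$. Since $P\not\le\Gamma^+$, the set $\Delta=\omega P\cap Y$ has $N_2$ elements.

\subsection{Reflections in a Sylow $2$-subgroup}

We start with a crude estimate that needs no assumptions.

\begin{lemma}\label{Lm:Crude}
For $y\in\Delta$ and $j\ge0$, there are at most $N^{4j+\log m}$ reflections $\sigma\in P$ at $y$ with $|\sigma^P|=2^j$.
\end{lemma}
\begin{proof}
The group $C=C_P(\sigma)$ has index $2^j$ in $P$. It contains $P\cap H_y$, whose index in $P$ is at most $2N_2^2\le N^3$. By Lemma \ref{Lm:Overgroups}(ii), there are at most $N^{3j}$ possibilities for $C$.

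Suppose that $\sigma$ and $\sigma'$ yield the same $C$. Then $\sigma\sigma'$ fixes $\omega$ and centralizes $C$, so it lies in the pointwise stabilizer $A$ of $\omega C$ in $\Gamma$. The orbit $\omega C$ has at least $2N_2/2^j$ points. As $\sigma\in C$, half of these points lie in $Y$, and $y$ is one of them. Hence $A\le H_y$ and $\varphi(A)\ge N_2/2^j$. Lemma \ref{Lm:Base}(ii) gives $|A|\le N^{j+\log m}$.
\end{proof}

For small conjugacy classes we need the correct exponent.

\begin{lemma}\label{Lm:Small}
For all $m$ and $k$ there is a constant $c=c(m,k)$ with the following property. For $y\in\Delta$ and $1\le\nu\le k$, there are at most $cN^{\lfloor\log\nu\rfloor}$ reflections $\sigma\in P$ at $y$ with $|\sigma^\Gamma|\le k$ and $|\sigma^\Gamma\cap P|=\nu$.
\end{lemma}
\begin{proof}
Implied constants in this proof depend only on $m$ and $k$. Put $j=\lfloor\log\nu\rfloor$. Among the normal subgroups $\Gamma_0$ of index at most $k!$ in $\Gamma$, choose one for which the length $s$ of the orbit $\omega Z(\Gamma_0)$ is as large as possible, and let $Z=Z(\Gamma_0)\unlhd\Gamma$. For $\sigma$ as in the statement, let $O=\sigma^\Gamma$ and $C=C_\Gamma(\sigma)$. Note that $H_y=H\cap C$, so $|H:H_y|\le k$.

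We first show that there are $O((N/s)^j)$ possibilities for $C$. The group $Z\cap C$ depends only on the coset $\Gamma_0\sigma$, so we can fix it at the cost of a factor $k!$. It is normalized by $H_y$, and the subgroup $L=H_y(Z\cap C)$ of $C$ satisfies
\[
    |\Gamma:L|\le|\Gamma:HZ|\cdot|H:H_y|\cdot|Z:Z\cap C|\le 2k^2N/s.
\]
The index of $P\cap C$ in $P$ is $|\sigma^P|\le\nu$. Being a power of $2$, it is at most $2^j$. Since $P\cap C\ge P\cap L$ and $|P:P\cap L|\le|\Gamma:L|$, Lemma \ref{Lm:Overgroups}(ii) leaves $O((N/s)^j)$ possibilities for $P\cap C$.

Fix $P\cap C$ as well, and let $L_1=\langle H_y,P\cap C\rangle\le C$. The index $|\Gamma:L_1|$ divides $|\Gamma:H_y|$, whose odd part is at most $mk$. It also divides $|\Gamma:P\cap C|$, whose $2$-part is at most $k$. Thus $|\Gamma:L_1|\le mk^2$, and by Lemma \ref{Lm:Overgroups}(i) only $O(1)$ possibilities for $C$ remain.

It now suffices to show that a given $C$ arises from $O(s^j)$ reflections $\sigma$. Let $C_0$ be the core of $C$ in $\Gamma$. Then $C_0=C_\Gamma(O)$ and $|\Gamma:C_0|\le k!$. We can therefore fix one reflection $\sigma$, and count only those $\sigma'$ with the same $C$ for which $h=\sigma\sigma'$ lies in $C_0$. Both $\sigma$ and $\sigma'$ centralize $C$, and $C_0$ centralizes $O$. Hence $h\in Z(C_0)$, and $h$ centralizes the group $M=C\langle O\rangle$.

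The index $|\Gamma:M|$ is the number of orbits of the normal subgroup $\langle O\rangle$ on $O$. Each of these orbits meets the Sylow $2$-subgroup $P\cap\langle O\rangle$ of $\langle O\rangle$, so $|\Gamma:M|\le\nu$. Thus $\omega M$ has at least $2N/\nu$ points. As $\sigma\in M$, half of them lie in $Y$, and $y$ is one of them.

Since $h$ fixes $\omega$, it lies in the pointwise stabilizer $A$ of $\omega M$ in $Z(C_0)$. We have $A\le H_y$ and $\varphi(A)\ge N/\nu$. All orbits of the normal subgroup $Z(C_0)$ have the same length, which is at most $s$ by the choice of $\Gamma_0$. Lemma \ref{Lm:Base}(ii) now gives $|A|\le s^j$.
\end{proof}

\subsection{Upper bounds}

\begin{proposition}\label{Pr:Upper}
The following estimates hold.
\begin{enumerate}
\item[(i)] $\log|\DD(\Gamma)|\le(\log m+4)N_2\log N$.
\item[(ii)] If $m$ is fixed and $a\to\infty$, then $\log|\DD(\Gamma)|\le(1+o(1))a2^{a-1}$, uniformly in $\Gamma$.
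\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathcal O$ be the family of conjugacy classes of reflections, and let $[O]=\omega(O\cap P)\subseteq\Delta$. This support is nonempty by Sylow's theorem, and it has $|O\cap P|$ elements. The classes with $y\in[O]$ correspond bijectively to the reflections in $P$ at $y$. Every $D\in\DD(\Gamma)$ is the union of a subfamily with pairwise disjoint supports. For this subfamily, $\sum|O\cap P|\le N_2$ and $\sum|O|=N$.

(i) Let $w(O)=N^{-(\log m+3)|O\cap P|}$. By Lemma \ref{Lm:Crude}, every load is at most
\[
    \sum_{j\ge0}N^{4j+\log m-(\log m+3)2^j}\le\sum_{j\ge0}N^{4j-3\cdot2^j}=N^{-3}+N^{-2}+N^{-4}+N^{-12}+\cdots\le1.
\]
Every $D$ has weight at least $N^{-(\log m+3)N_2}$, so $|\DD(\Gamma)|\le2^{N_2}N^{(\log m+3)N_2}$ by Lemma \ref{Lm:Weights}(ii).

(ii) Let $\varepsilon>0$, and choose $k$ so that $\varepsilon\max(k,2^j)\ge5j+1+\log m$ for all $j\ge0$. Let
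\[
    w(O)=\begin{cases}N^{-|O\cap P|/2},&\text{if }|O|\le k,\\ N^{-\varepsilon|O|},&\text{if }|O|>k.\end{cases}
\]
We have $\lfloor\log\nu\rfloor\le\nu/2$ for every positive integer $\nu$. By Lemma \ref{Lm:Small}, the classes with $|O|\le k$ therefore contribute at most $ck$ to any load. By Lemma \ref{Lm:Crude}, the remaining classes contribute at most $\sum_{j\ge0}N^{-j-1}\le1$. Every $D$ has weight at least $N^{-N_2/2-\varepsilon N}$, so Lemma \ref{Lm:Weights}(ii) gives
\[
    \log|\DD(\Gamma)|\le(1/2+\varepsilon m)N_2\log N+N_2\log(ck+2).
\]
Since $\varepsilon$ is arbitrary, (ii) follows.
\end{proof}

\section{The small Frattini loops $Q(\ell)$}\label{Sc:Frattini}

In this section $N=2^{r+1}$ and $V=\F_2^r$. We derive the facts about the loops \eqref{Eq:Mult} that will be needed; compare \cite{Nagy_SF}.

\subsection{Isomorphism and isotopism classes}

Let $\ell\in\LL_r$. Then $Q(\ell)$ is a loop with identity $(0,0)$, the element $(0,1)$ is central, and the factor by $\langle(0,1)\rangle$ is $V$. The right Bol identity amounts to
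\[
    \ell(w,u)+\ell(w+u,v)+\ell(w+u+v,u)=\ell(u,v)+\ell(u+v,u)+\ell(w,v),
\]
which follows from linearity in the first variable.

The associator of three elements with first coordinates $u$, $v$, $w$ is $(0,\ell(u,v)+\ell(u,w)+\ell(u,v+w))$, so $Q(\ell)$ is a group if and only if $\ell$ is bilinear. The inverse of $(u,\alpha)$ is $(u,\alpha+\ell(u,u))$. Hence $Q(\ell)$ is right Bruck if and only if $u\mapsto\ell(u,u)$ is linear, and it has exponent $2$ if and only if this map is zero. Denote the corresponding subsets of $\LL_r$ by $\LL_r^B$ and $\LL_r^0$. Choosing the linear form $\ell(\cdot,v)$ separately for each $v\ne0$, we find
\begin{equation}\label{Eq:Sizes}
    |\LL_r|=2^{r(2^r-1)},\qquad|\LL_r^0|=2^{(r-1)(2^r-1)},\qquad|\LL_r^B|=2^r|\LL_r^0|=2^{(r-1)2^r+1}.
\end{equation}

For $T\in GL(V)$, $c\in V$ and an alternating bilinear form $b$ on $V$, consider the map $\ell\mapsto\ell'$, where
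\begin{equation}\label{Eq:Action}
    \ell'(u,v)=\ell(uT,vT+c)+\ell(uT,c)+b(u,v).
\end{equation}
This defines an action on $\LL_r$ of the semidirect product $\GG$ of the space of alternating forms with $AGL(V)$. The subgroup $\GG_0$ given by $c=0$ preserves $\LL_r^B$ and $\LL_r^0$. We have $|\GG_0|=g_r$ and $|\GG|=2^rg_r$.

\begin{lemma}\label{Lm:Orbits}
Nonassociative loops $Q(\ell)$ and $Q(\ell')$ are isomorphic if and only if $\ell$ and $\ell'$ lie in the same $\GG_0$-orbit. They are isotopic if and only if $\ell$ and $\ell'$ lie in the same $\GG$-orbit.
\end{lemma}
\begin{proof}
An isomorphism $Q(\ell')\to Q(\ell)$ fixes $(0,1)$, the only nontrivial associator. So it has the form $(u,\alpha)\mapsto(uT,\alpha+f(u))$, where $T\in GL(V)$ and $f(0)=0$. A map of this form is an isomorphism if and only if $\ell'(u,v)=\ell(uT,vT)+b(u,v)$, where $b(u,v)=f(u+v)+f(u)+f(v)$. In that case $b$ is symmetric, linear in $u$ and zero on the diagonal, so it is an alternating bilinear form. Conversely, every alternating bilinear form arises in this way from a quadratic form $f$.

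A direct computation shows that the isotope \eqref{Eq:Isotope} of $Q(\ell)$ by the element $(c,\gamma)$ is $Q(\ell')$, where $\ell'(u,v)=\ell(u,v+c)+\ell(u,c)$. The second claim follows.
\end{proof}

\begin{proposition}\label{Pr:Count}
Up to a factor $1+O(2^{-N})$, the loops $Q(\ell)$ with $\ell$ in $\LL_r$, $\LL_r^B$ and $\LL_r^0$ form $|\LL_r|/g_r$, $|\LL_r^B|/g_r$ and $|\LL_r^0|/g_r$ isomorphism classes, respectively. Up to such a factor, the loops $Q(\ell)$ with $\ell\in\LL_r$ form $|\LL_r|/(2^rg_r)$ isotopism classes.
\end{proposition}
\begin{proof}
Consider a nonidentity element $(T,c,b)$ of $\GG$. If $T=1$ and $c=0$, it has no fixed points in $\LL_r$. Otherwise $v\mapsto vT+c$ fixes at most half of $V$, so it has at most $\frac34 2^r$ cycles. By \eqref{Eq:Action}, a fixed point $\ell$ is determined by $\ell(\cdot,c)$ and by the forms $\ell(\cdot,v)$ for one $v$ from each cycle.

Since $|\GG|=2^{O(r^2)}$, at most $2^{\frac34r2^r+O(r^2)}$ elements of $\LL_r$ are bilinear or have a nontrivial stabilizer in $\GG$. This is $O(2^{-N}|\LL_r^0|/|\GG|)$. All other elements lie in regular orbits, and Lemma \ref{Lm:Orbits} applies.
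\end{proof}

\subsection{Envelopes with derived subgroup of order $2$}

\begin{proposition}\label{Pr:Recognition}
Let $\Gamma$ be an $N$-envelope with $|\Gamma'|=2$. Then every loop $Q(D,e)$ with $D\in\DD(\Gamma)$ is isomorphic to $Q(\ell)$ for some $\ell\in\LL_r$.
\end{proposition}
\begin{proof}
Let $\Gamma'=\langle z\rangle$. Then $z$ is central, lies in $\Gamma^+$ and has no fixed points. The group $\Gamma/\langle z\rangle$ is elementary abelian, being abelian and generated by involutions.

We claim that $Dz=D$. If $\sigma\in D$ is not central, then $\sigma z$ is conjugate to $\sigma$, so $\sigma z\in D$. Suppose that $\sigma\in D$ is central, and take $\sigma'\in D$ with $\omega\sigma'=\omega\sigma z$. If $\sigma'$ were not central, we would have $\sigma'z\in D$ and hence $\sigma'z=\sigma$ by (D1), a contradiction. So $\sigma'$ and $\sigma z$ are central elements that agree at $\omega$, and they are equal.

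Choose $a_1,\dots,a_r\in\Gamma^+$ that represent a basis of $\Gamma^+/H\langle z\rangle$, and put $a(u)=a_1^{u_1}\cdots a_r^{u_r}$ for $u\in V$. Identify $(u,\alpha)\in V\times\F_2$ with the point $\omega a(u)z^\alpha\in X$. All squares and commutators lie in $\langle z\rangle$. Hence $a(u)a(v)=a(u+v)z^{b(u,v)}$ for a bilinear form $b$, and for every $h\in H$ we have $a(u)h=ha(u)z^{\lambda_h(u)}$ for a linear form $\lambda_h$. An arbitrary element $ha(v)z^\beta$ of $\Gamma^+$ therefore acts on $X$ by
\[
    (u,\alpha)\mapsto(u+v,\ \alpha+\beta+\lambda_h(u)+b(u,v)).
\]
In particular, the right translation of $Q(D,e)$ by $(v,\beta)$ has the form $(u,\alpha)\mapsto(u+v,\alpha+\beta+\lambda_{v,\beta}(u))$ for a linear form $\lambda_{v,\beta}$. We have $\lambda_{0,0}=0$, and $Dz=D$ implies $\lambda_{v,0}=\lambda_{v,1}$. Take $\ell(u,v)=\lambda_{v,0}(u)$.
\end{proof}

\section{Bol loops of order $2^n$}\label{Sc:Two}

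Let $N=2^n$ with $n$ large, and let $\Gamma$ be an $N$-envelope. By Lemma \ref{Lm:TwoGroup}, $\Gamma$ is a $2$-group, so $P=\Gamma$ and $\Delta=Y$ in the notation of Section \ref{Sc:Arbitrary}. All estimates in this section are for $n\to\infty$, and they are uniform in $\Gamma$ and in $y\in Y$.

Let $Y_i=\setof{y\in Y}{|yH|=2^i}$, and write $Y_{\le i}$, $Y_{\ge i}$ for the obvious unions. Put
\[
    \theta=\begin{cases}n-1,&\text{if }Y_0=\emptyset,\\ n-2,&\text{if }Y_0\ne\emptyset.\end{cases}
\]
Our goal is the following result.

\begin{theorem}\label{Th:Stability}
If $|\Gamma'|\ne2$, then $\log|\DD(\Gamma)|\le\theta N/2-N/4+o(N)$.
\end{theorem}

\subsection{Stabilizers}

Since $H_y$ is a $2$-group that fixes $y$, the number $\varphi(H_y)$ is even and positive.

\begin{lemma}\label{Lm:Stabilizers}
The following hold.
\begin{enumerate}
\item[(i)] If $|Y_{\le1}|>N/2$, then $|H|\le2^{\theta+1}$ and $|H|\cdot|Y_0|\le N$.
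\item[(ii)] If $|Y_{\le2}|>N/2$, then $|H_y|\le2^{2n-3}$ for all $y\in Y$, and $|H_y|\le2^{2\theta-1}$ for $y\in Y_{\ge2}$.
\item[(iii)] If $|Y_{\le2}|>N/2$ and $|Y_{\le1}|>N/n^2$, then $|H|\le n^2N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Lemma \ref{Lm:Base}(ii) with $S=Y_{\le1}$ gives $|H_y|\le N/\varphi(H_y)\le2^{n-1}$ for every $y$. If $Y_0\ne\emptyset$, take $y\in Y_0$, so that $H=H_y$ and $\varphi(H_y)=|Y_0|$. Otherwise take $y\in Y_1$, so that $|H|=2|H_y|$.

(ii) We claim that $H_y$ has a subgroup $A$ of index at most $2$ with $\varphi(A)\ge4$. This is clear unless $\varphi(H_y)=2$. In that case $H_y$ has an orbit of length $2$ in $Y$, because $N-2\equiv2\pmod4$, and we let $A$ be the stabilizer of a point in this orbit. Lemma \ref{Lm:Base}(ii) with $S=Y_{\le2}$ gives $|A|\le4^{n-2}$, so $|H_y|\le2^{2n-3}$.

This proves both claims when $\theta=n-1$. When $\theta=n-2$, we apply the bound to a point of $Y_0$ and obtain $|H|\le2^{2n-3}$. Hence $|H_y|\le2^{2n-5}$ for $y\in Y_{\ge2}$.

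(iii) Let $y\in Y_{\le1}$, and let $B$ be the pointwise stabilizer of $Y_{\le1}$ in $H_y$. Two applications of Lemma \ref{Lm:Base}(ii) give $|H_y:B|\le\varphi(B)/2$ and $|B|\le(N/\varphi(B))^2$. Thus $|H|\le2|H_y|\le N^2/\varphi(B)\le n^2N$.
\end{proof}

\subsection{Reflections with two conjugates}

Let $d(y)$ be the number of reflections at $y$ whose conjugacy class has exactly two elements, and let
\[
    Y^*=\setof{y\in Y_1}{d(y)>2^{\theta-1}}.
\]
The set $Y^*$ is $H$-invariant.

\begin{lemma}\label{Lm:Rigid}
If $|Y^*|>N/2$, then $|\Gamma'|=2$.
\end{lemma}
\begin{proof}
For a central involution $z$, let $\Gamma(z)=\setof{g\in\Gamma}{[g,\Gamma]\le\langle z\rangle}$, a normal subgroup of $\Gamma$.

Let $y\in Y^*$, and let $\sigma$ be a reflection at $y$ with conjugacy class $\{\sigma,\sigma'\}$. Conjugation by $\sigma$ fixes $\sigma$ and hence also $\sigma'$. Therefore $z=\sigma\sigma'$ is a central involution, and $\sigma\in\Gamma(z)$. By Lemma \ref{Lm:Reflections}(i), $yz=\omega\sigma'$ is the other point of the orbit $yH$. A central element is determined by the image of one point, so $z=z_y$ depends only on $y$.

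Multiplying $\sigma$ by all $d(y)$ such reflections, we obtain more than $2^{\theta-1}$ elements of $H_y\cap\Gamma(z_y)$. On the other hand, $|H_y|=|H|/2\le2^\theta$ by Lemma \ref{Lm:Stabilizers}(i). Hence $|H_y|=2^\theta$ and $H_y\le\Gamma(z_y)$.

For $y$, $y'\in Y^*$, the subgroups $H_y$ and $H_{y'}$ have index $2$ in $H$, so they share an element $h\ne1$. As $h$ is not central, $1\ne[h,\Gamma]\le\langle z_y\rangle\cap\langle z_{y'}\rangle$. Thus all the $z_y$ are equal to a single involution $z$.

The subgroups $H_y$ with $y\in Y^*$ are not all equal, since otherwise they would be trivial by Lemma \ref{Lm:Base}(i). They therefore generate $H$, and $H\le\Gamma(z)$. The orbit $\omega\Gamma(z)$ contains $Y^*$ and is invariant under a reflection, so it has more than $N$ points. Its length is a power of $2$, so $\Gamma(z)$ is transitive. We conclude that $\Gamma(z)=\Gamma$. Since $\Gamma$ is not abelian, $\Gamma'=\langle z\rangle$.
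\end{proof}

\subsection{Proof of Theorem \ref{Th:Stability}}

Give each conjugacy class $O$ of reflections the support $[O]=\omega O$. The supports of the classes contained in any $D\in\DD(\Gamma)$ partition $Y$. Given a function $\rho:Y\to[0,\infty)$, define weights by
\[
    \log w(O)=-\sum_{y\in[O]}\rho(y).
\]
Then all $D\in\DD(\Gamma)$ have the same weight. By Lemma \ref{Lm:Weights}(i), if all loads are at most $1+o(1)$, then
\begin{equation}\label{Eq:Rates}
    \log|\DD(\Gamma)|\le\sum_{y\in Y}\rho(y)+o(N).
\end{equation}

We will exhibit a suitable $\rho$ in each of four cases. Lemma \ref{Lm:Reflections} is used throughout in the following form: $[O]$ is $H$-invariant, so $[O]\subseteq Y_{\le j}$ when $|O|=2^j$; at most $|H_y|$ classes have $y$ in their support; and at most one of these classes has size $1$.

\medskip\noindent\emph{Case 1: $|Y_{\le1}|>N/2$.} By Lemma \ref{Lm:Rigid}, $|Y^*|\le N/2$. Let $\rho=\theta/2$ on $Y^*$ and $\rho=(\theta-1)/2$ elsewhere, with one exception: if $|H|\ge2^\theta$, let $\rho=n$ on $Y_0$. By Lemma \ref{Lm:Stabilizers}(i), $|H|\le2^{\theta+1}$, and the exception affects at most four points.

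Consider the load at $y$. A class of size $1$ contributes at most $2^{-(\theta-1)/2}$. The classes of size at least $4$ together contribute at most $2^{\theta+1}2^{-2(\theta-1)}$. Both quantities are $o(1)$.

The support of a class of size $2$ is either an $H$-orbit in $Y_1$ or a subset of $Y_0$, so $\rho$ is constant on it. These classes therefore contribute $d(y)2^{-2\rho(y)}$. This is at most $1$ for $y\in Y^*$ because $d(y)\le|H_y|\le2^\theta$, and for $y\in Y_1\setminus Y^*$ by the definition of $Y^*$. For $y\in Y_0$ we have $d(y)\le|H|\le2^{2\rho(y)}$, whether or not the exception applies. For $y\in Y_{\ge2}$ we have $d(y)=0$.

Thus \eqref{Eq:Rates} holds, and $\sum\rho(y)\le\theta N/2-N/4+4n$.

\medskip\noindent\emph{Case 2: $|Y_{\le2}|>N/2$ and $|Y_{\le1}|\le N/n^2$.} Let $\rho=2n$ on $Y_{\le1}$ and $\rho=(2\theta-1)/4$ on $Y_{\ge2}$. A class whose support meets $Y_{\le1}$ has weight at most $2^{-2n}$. A class whose support meets $Y_{\ge2}$ has size at least $4$, hence weight at most $2^{-(2\theta-1)}$. By Lemma \ref{Lm:Stabilizers}(ii), all loads are at most $1$. Thus \eqref{Eq:Rates} holds, and $\sum\rho(y)\le\theta N/2-N/4+2N/n$.

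\medskip\noindent\emph{Case 3: $|Y_{\le2}|>N/2$ and $N/n^2<|Y_{\le1}|\le N/2$.} By Lemma \ref{Lm:Stabilizers}(iii), $|H|\le2^t$, where $t=n+2\log n$. Let $\rho=t/2$ on $Y_{\le1}$ and $\rho=t/4$ on $Y_{\ge2}$. Every class of size at least $2$ has weight at most $2^{-t}$, so all loads are at most $1+2^{-t/4}$. Thus \eqref{Eq:Rates} holds, and $\sum\rho(y)\le3tN/8$.

\medskip\noindent\emph{Case 4: $|Y_{\le2}|\le N/2$.} Let $\rho=0.55n$ on $Y_{\le2}$ and $\rho=0.4n$ on $Y_{\ge3}$. A class of size $2^j$ has weight $N^{-0.55\cdot2^j}$ if $j\le2$, and weight at most $N^{-0.4\cdot2^j}$ if $j\ge3$. We use Lemma \ref{Lm:Small} with $m=1$ and $k=32$ for $j\le5$, and Lemma \ref{Lm:Crude} for $j\ge6$. Every load is then at most
\[
    c\sum_{j=0}^2N^{j-0.55\cdot2^j}+c\sum_{j=3}^5N^{j-0.4\cdot2^j}+\sum_{j\ge6}N^{4j-0.4\cdot2^j}=O(N^{-0.1}).
\]
Thus \eqref{Eq:Rates} holds, and $\sum\rho(y)\le0.475nN$.

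\medskip

The four cases are exhaustive. In the last two, the bound is smaller than $\theta N/2-N/4$ for large $n$. This proves Theorem \ref{Th:Stability}.\qed

\subsection{Proof of Theorem \ref{Th:Main}}

(ii) Let $N=2^n$ and $r=n-1$. By Lemma \ref{Lm:Encoding} and Proposition \ref{Pr:Recognition}, a right Bol loop of order $N$ that is not isomorphic to any $Q(\ell)$ arises from an envelope with $|\Gamma'|\ne2$. By Proposition \ref{Pr:Envelopes} and Theorem \ref{Th:Stability}, the number of such loops is at most
\[
    2^{(n-1)N/2-N/4+o(N)}.
\]
For a right Bruck loop we can assume that $Y_0\ne\emptyset$, by Lemma \ref{Lm:Encoding}. So at most
\[
    2^{(n-2)N/2-N/4+o(N)}
\]
of these loops are right Bruck.

By \eqref{Eq:Sizes} and Proposition \ref{Pr:Count}, the loops $Q(\ell)$ form $2^{(n-1)N/2-O(n^2)}$ classes, under isomorphism as well as under isotopism. The right Bruck loops among them, and also those of exponent $2$, form $2^{(n-2)N/2-O(n^2)}$ isomorphism classes. In each of the four counts, the loops outside the family thus form a proportion at most $2^{-N/4+o(N)}=O(2^{-N/5})$. The formulas now follow from \eqref{Eq:Sizes} and Proposition \ref{Pr:Count}.

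(iii), (iv) If $Q$ is a right Bol loop of order $2^a$ and $m$ is odd, then $Q$ can be recovered from $Q\times\Z_m$ as the set of elements of $2$-power order. Hence $\Bol(2^am)\ge\Bol(2^a)$, and similarly for right Bruck loops. Together with (ii), this gives the lower bounds. The upper bounds follow from \eqref{Eq:Reduction} and Proposition \ref{Pr:Upper}.

(i) Let $M=2^am<2^{n+1}$, where $m$ is odd and $M\ne2^n$. Then $a\le n-1$. For the finitely many values $m<128$, part (iii) gives $\log\Bol(M)\le(1/4+o(1))n2^n$. For $m>128$, part (iv) gives
\[
    \log\Bol(M)\le\frac{\log m+4}{m}\,(n+1)2^{n+1}+O(n^6)\le\frac{11}{64}(n+1)2^n+O(n^6).
\]
So there are at most $2^{(1/4+o(1))n2^n}$ right Bol loops of order at most $x$ whose order is not $2^n$. In comparison, both $\Bol(2^n)$ and $\Bruck(2^n)$ are equal to $2^{(1/2+o(1))n2^n}$.

Among the loops of order $2^n$, those not of the form $Q(\ell)$ were estimated in the proof of (ii), and only $2^{r^2}$ of the loops $Q(\ell)$ are associative. This completes the proof.\qed

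\section{Open problems}

\begin{problem}
For a fixed odd $m>1$, find an asymptotic formula for $\Bol(2^am)$, and describe the structure of almost all right Bol loops of order $2^am$.
\end{problem}

\begin{problem}
Can the factor $\log m+4$ in Theorem \ref{Th:Main}(iv) be replaced by an absolute constant? What is the least exponent that can replace $6$ there?
\end{problem}

\begin{problem}
Estimate the number of simple right Bol loops of order at most $x$.
\end{problem}

\end{document}
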